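\documentclass[aps,pra,onecolumn,10pt,amsmath,amssymb]{revtex4-1}
\newcommand{\av}[1]{\langle #1\rangle_x}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\fp}{\mathrm{fp}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Kelvin-Helmholtz instability of a quantum vortex sheet at every Mach number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the row of quantised vortices between two counter-flowing streams of a
single-component condensate is unstable at every relative speed. We use the full two-dimensional
Gross-Pitaevskii equation and allow the vortex cores to overlap. After constructing the row, we
derive its long-wave dispersion relation to two orders in the wavenumber $q$. The growth rate is
proportional to $q$ when the Mach number of each stream is below $\sqrt2$, to $q^{4/3}$ at
$\sqrt2$, and to $q^2$ above $\sqrt2$, where a classical vortex sheet has no growing mode. The
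supersonic growth is set by an effective tension, which we show is always positive. The instability
persists in long, wide hard-walled channels, where we also prove it for the nonlinear dynamics.
\end{abstract}

\maketitle

\section*{Introduction}

Compressibility changes the fate of a shear flow. In an incompressible fluid, a vortex sheet between
streams of velocity $\pm v$ always suffers the Kelvin-Helmholtz (KH) instability. In a
two-dimensional gas with sound speed $c$, Landau \cite{Landau} and Miles \cite{Miles} found that the
growing mode disappears at $v=\sqrt2c$. Smooth shear layers can remain unstable beyond this speed
\cite{Blumen}, as was recently proved for a class of monotone profiles of the Euler equations
\cite{Wang}. The shear layer of a single-component superfluid is neither a discontinuity nor a smooth
parallel flow. It is a row of quantised vortices, at each of which the density vanishes.

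Baggaley and Parker \cite{BP} created this quantum vortex sheet in simulations of the
Gross-Pitaevskii equation (GPE), and followed its KH roll-up at $v\approx0.5c$. The instability has
since been observed in annular Fermi superfluids \cite{LENS} and simulated for them
\cite{Sliwinski}. Analytical growth rates come from the point-vortex model \cite{Lamb}, which has been
extended to include confinement, friction and core mass \cite{Caldara}, but which requires $v\ll c$.
The closest earlier work is that of Giacomelli and Carusotto \cite{GC}, who computed Bogoliubov
spectra of the row numerically. They found that for $v>c$ the KH mode gives way to superradiant
instabilities in narrow systems, and to a radiative instability in wide ones. To our knowledge, the
instability of the row has not been proved within the GPE, and no expression for a supersonic growth
rate is available.

In this paper we prove the instability for every $v>0$ and obtain the long-wave growth rate in each
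regime. We will see that the classical compressible dispersion relation is exact at leading order,
however close the vortices are. The next order has a definite sign, and it destabilises the sheet at
all the speeds for which the classical sheet is neutral.

\section*{Model}

We measure density in units of its value far from the sheet, speed in units of the corresponding
sound speed $c$, and length in units of $\xi=\hbar/mc$. Thus $v$ is the Mach number of each stream.
With the chemical potential $\mu=1+v^2/2$ removed, the GPE is
\begin{equation}\label{gpe}
i\Psi_t=-\tfrac12\nabla^2\Psi+(|\Psi|^2-\mu)\Psi .
\end{equation}
We first work in the whole plane, and add walls at the end.

The sheet is a stationary state $\psi=u+iw$ that tends to $\psi_\pm=e^{\pm ivx}$ as $y\to\pm\infty$.
Its vortex spacing is $a=\pi/v$, and it has the symmetries
\begin{equation}\label{sym}
\psi(x+a,y)=-\psi(x,y),\qquad \psi(-x,y)=\psi(x,-y)=\psi^*(x,y).
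\end{equation}
It is therefore determined by its values on $\Omega=(0,a/2)\times(0,\infty)$, with $u=0$ on $x=a/2$
and $w=0$ on $x=0$ and on $y=0$. Writing $\av{\cdot}$ for the streamwise average, the excess energy per
unit length is
\begin{equation}\label{energy}
E=\frac12\int\left(\av{|\psi_y|^2}+\mathcal K+\mathcal P\right)dy,\qquad
\mathcal K=\av{|\psi_x|^2-v^2|\psi|^2},\qquad \mathcal P=\av{(|\psi|^2-1)^2}.
\end{equation}
An antiperiodic function contains only the harmonics $e^{ijvx}$ with $j$ odd, so $\mathcal K\ge0$.
Critical points of $E$ solve the stationary GPE,
\begin{equation}\label{stat}
\psi_{yy}+f=2(|\psi|^2-1)\psi,\qquad f\equiv\psi_{xx}+v^2\psi .
\end{equation}

To linearise, we regard complex numbers as real two-vectors, so that multiplication by $i$ becomes the
rotation $J(u,w)=(-w,u)$. A perturbation $\phi$ obeys
\begin{equation}
J\phi_t=H\phi,\qquad H\phi=\mathcal L\phi+2(\psi\cdot\phi)\psi,\qquad
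\mathcal L=-\tfrac12\nabla^2+|\psi|^2-\mu .
\end{equation}
We seek Bloch modes $\phi=e^{iq(x-zt)}\Phi(x,y)$, with $q>0$ and with $\Phi\in\mathbb C^2$ antiperiodic
in $x$. The growth rate is $\sigma=q\,\mathrm{Im}\,z$. With $\eps=iq$, the Bogoliubov equation reads
\begin{equation}\label{bog}
B\Phi\equiv\left(H-\eps D-\tfrac12\eps^2\right)\Phi=0,\qquad D=\partial_x-zJ .
\end{equation}
We use the bilinear pairing $\pr{\Phi'}{\Phi}=\int\av{\Phi'\cdot\Phi}\,dy$, for which $H$ is symmetric
and $D$ is antisymmetric.

Let $L^2_\delta$ and $H^2_\delta$ be the Lebesgue and Sobolev spaces of antiperiodic functions with
weight $e^{\delta|y|}$. We need the following standard facts \cite{LM} about a second-order elliptic
operator on a cylinder whose coefficients converge exponentially as $y\to\pm\infty$. Call $\nu$ an
exponent if one of the limiting equations has a solution $e^{\nu y}\Phi(x)$. If no exponent has
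$|\mathrm{Re}\,\nu|=\delta$, the operator is Fredholm from $H^2_\delta$ to $L^2_\delta$, and its range
is the annihilator of the adjoint solutions in $L^2_{-\delta}$. For small $\delta>0$, a solution in
$L^2_{-\delta}$ equals, at each end, a sum of exponential-polynomial solutions of the limiting equation
with $\mathrm{Re}\,\nu=0$, plus a remainder in $H^2_\delta$.

\section*{Results}

For every $v>0$, the energy (\ref{energy}) has a unique minimiser $\psi$ with the symmetries
(\ref{sym}) and with $u,w\ge0$ on $\Omega$. This is the quantum vortex sheet. Define
\begin{equation}
\Sigma=E[\psi],\qquad K=\int\mathcal K\,dy,\qquad R=\pr{f}{H^{-1}f},\qquad d=\sqrt{1+4v^2}-1 .
\end{equation}
Note that $d=2$ when $v=\sqrt2$. We will show that the effective tension
\begin{equation}\label{T}
T=\left(1+\tfrac34d^2\right)\Sigma+(d-2)K+\tfrac12(d+2)^2R
\end{equation}
satisfies $T\ge\frac34d^2\Sigma>0$. Our main result is the following.

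\emph{For every $v>0$ there is $q_0>0$ such that, for $0<q<q_0$, the sheet has a Bogoliubov mode that
decays exponentially in $|y|$ and grows at the positive rate}
\begin{equation}\label{main}
\sigma=\begin{cases}
q\sqrt{d-v^2}-\dfrac{Tq^2}{2v(d+1)(2-d)}+O(q^3), & v<\sqrt2,\\[3mm]
\dfrac12\left(\dfrac{T}{6\sqrt2}\right)^{1/3}q^{4/3}+O(q^{5/3}), & v=\sqrt2,\\[3mm]
\dfrac{Tq^2}{2v(d+1)(d-2)}+O(q^3), & v>\sqrt2 .
\end{cases}
\end{equation}
\emph{In the last case $\sigma>q^2/(6v)$. Moreover, in a periodic hard-walled channel of width $L$
containing $2\mathcal W$ vortices at spacing $a$, the sheet is linearly and nonlinearly unstable
whenever $\mathcal W>v/q_0$ and $L$ exceeds some $L_0(v,\mathcal W)$.}

All error terms refer to fixed $v$.

\emph{The vortex sheet.} We first minimise $E$ on $|y|<l$, with the symmetries (\ref{sym}) and free
ends. A minimiser exists by the direct method, and we may replace $(u,w)$ by $(|u|,|w|)$ on $\Omega$.
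We then rearrange $u$ to be nonincreasing and $w$ to be nondecreasing, first in $x$ and then in $y$.
Monotone rearrangement in one variable on a rectangle preserves order and the integrals of powers, and
does not increase the Dirichlet integral \cite{BLR}. Rearranging in opposite senses does not increase
$\int u^2w^2$, by the Hardy-Littlewood inequality. The boundary conditions are preserved. Hence there
is a minimiser with
\begin{equation}\label{mono}
u,w\ge0,\qquad u_x,u_y\le0,\qquad w_x,w_y\ge0\qquad\text{on }\Omega .
\end{equation}
It solves Eq.~(\ref{stat}), and $|\psi|^2\le\mu$ by the maximum principle. Elliptic estimates give a
locally convergent subsequence as $l\to\infty$. Since the integrand in Eq.~(\ref{energy}) is
nonnegative, the limit minimises $E$ on the whole cylinder. The trial function
$\cos vx+i\tanh y\sin vx$ shows that its energy is finite.

By monotonicity, $\psi$ has a limit as $y\to\infty$, and this limit has $\mathcal K=\mathcal P=0$. The
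first condition gives $A\cos vx+iA'\sin vx$, and the second gives $A=A'=1$. The convergence is
exponential. Indeed, $\phi=\psi-\psi_+$ satisfies
\[
\av{\phi\cdot\phi_{yy}}=\av{|\phi_x|^2-v^2|\phi|^2+4(\psi_+\cdot\phi)^2}+O(\av{|\phi|^3}).
\]
The quadratic form on the right is nonnegative and has discrete spectrum. It vanishes only on
multiples of $J\psi_+$, which are excluded by the reflection symmetry in $x$. Thus
$\partial_y^2\av{|\phi|^2}\ge C\av{|\phi|^2}$ for large $y$, with $C>0$. This gives exponential decay
of $\phi$ and, by elliptic estimates, of its derivatives.

The strong maximum principle gives $u>0$ for $|x|<a/2$, and $w>0$ for $0<x<a$, $y>0$. The zeros of
$\psi$ are therefore exactly the points $(a/2+ja,0)$ with $j$ an integer. At $(a/2,0)$ we have
$u_y=w_x=0$ and, by Hopf's lemma, $u_x<0<w_y$. So the vortices are singly quantised, and by
antiperiodicity they all have the same sign.

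For uniqueness, let $\tilde u+i\tilde w$ be another minimiser with nonnegative components on $\Omega$.
The energy density is convex in $(u^2,w^2)$, and
\[
\left|\nabla\sqrt{\tfrac12(u^2+\tilde u^2)}\right|^2=\tfrac12\left(|\nabla u|^2+|\nabla\tilde u|^2\right)
-\frac{|u\nabla\tilde u-\tilde u\nabla u|^2}{2(u^2+\tilde u^2)} .
\]
Minimality forces $\tilde u/u$ and $\tilde w/w$ to be constant, and finite energy forces both
constants to be one.

We will need two identities. Let $P=\int\mathcal P\,dy$ and $I=\int\av{|\psi|^2-1}\,dy$. Taking the
scalar product of Eq.~(\ref{stat}) with $\psi_y$ and integrating gives
\begin{equation}\label{virial}
\av{|\psi_y|^2}=\mathcal K+\mathcal P,\qquad \Sigma=\pr{\psi_y}{\psi_y}=K+P .
\end{equation}
Taking the scalar product with $\psi$ gives $-\Sigma-K=2(P+I)$, so that
\begin{equation}\label{I}
I=-K-\tfrac32P .
\end{equation}

\emph{Zero modes.} Gauge and translation invariance show that $H$ annihilates
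$\mathcal N=\mathrm{span}\{J\psi,\psi_x,\psi_y\}$. We now show that $H\ge0$ on antiperiodic functions
and that there are no other zero modes. We factor out known solutions, a device used for domain walls
in Ref.~\cite{Alama} and for solitonic vortices in Ref.~\cite{AN}.

The two reflections in Eq.~(\ref{sym}), each combined with $(u,w)\mapsto(u,-w)$, commute with $H$.
They split the perturbations into four parity sectors, which contain $\psi$, $J\psi$, $\psi_x$ and
$\psi_y$ respectively. Within a sector, each component obeys a Dirichlet or a Neumann condition on each
side of $\Omega$.

Let $e=(e_1,e_2)$ be $J\psi$, $\psi_x$ or $\psi_y$. By Eq.~(\ref{mono}) its components have opposite
signs on $\Omega$, so
\[
(\mathcal L+2u^2)|e_1|=2uw|e_2|,\qquad(\mathcal L+2w^2)|e_2|=2uw|e_1| .
\]
By the strong maximum principle, each component vanishes only on its Dirichlet sides. For real
$\Phi=(e_1G_1,e_2G_2)$ in the sector of $e$, integration by parts gives
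\[
\int_\Omega\Phi\cdot H\Phi=\int_\Omega\left[\tfrac12e_1^2|\nabla G_1|^2+\tfrac12e_2^2|\nabla G_2|^2
+2uw|e_1e_2|(G_1-G_2)^2\right].
\]
In the sector of $\psi$ we write $\Phi=(uG_1,wG_2)$ and use $\mathcal Lu=\mathcal Lw=0$ to obtain
\[
\int_\Omega\Phi\cdot H\Phi=\int_\Omega\left[\tfrac12u^2|\nabla G_1|^2+\tfrac12w^2|\nabla G_2|^2
+2(u^2G_1+w^2G_2)^2\right].
\]
These identities hold when each component has bounded support and vanishes near its Dirichlet sides.
By density and Fatou's lemma, they extend to all $\Phi\in H^1$ as lower bounds on the quadratic form.
Thus $H\ge0$, and its square-integrable kernel is spanned by $\psi_y$.

Far from the sheet we write $\Phi=\alpha\psi_\pm+\beta J\psi_\pm$. For
$(\alpha,\beta)\propto e^{2ijvx+isy}$, the limiting operator has determinant
\[
\tfrac14(4j^2v^2+s^2)^2+(4j^2v^2+s^2)-4j^2v^4 .
\]
For real $s$ this vanishes only at $j=s=0$, whatever the value of $v$. Hence, for small $\delta$, a
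solution of $H\Phi=0$ in $L^2_{-\delta}$ behaves as $(b_\pm+c_\pm y)J\psi_\pm$. An element of
$\mathcal N$,
\[
e=g_1J\psi+g_2\psi_x+h\psi_y,
\]
tends to $p_\pm J\psi_\pm$ with $p_\pm=g_1\pm vg_2$. We use $(p_+,p_-,h)$ as coordinates on
$\mathcal N$. Green's identity for $e$ and $\Phi$ gives $p_+c_+-p_-c_-=0$ for all $p_\pm$, so
$c_\pm=0$. Subtracting an element of $\mathcal N$ removes $b_\pm$ and leaves a multiple of $\psi_y$.

The kernel of $H$ in $L^2_{-\delta}$ is therefore exactly $\mathcal N$, and the range of $H$ on
$H^2_\delta$ is the annihilator of $\mathcal N$. In particular, $H^{-1}$ is defined and positive on
exponentially decaying functions in the sector of $\psi$, such as $f$.

\emph{Long waves.} As $q\to0$ a mode extends ever further from the sheet, so ordinary perturbation
theory does not apply. We therefore split off its tails exactly, following the far-field-core
decomposition used for grain boundaries \cite{LS}.

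Let $\zeta_\pm=z\mp v$, and restrict $z$ to a small neighbourhood of a point where
$\zeta_\pm\notin[-1,1]$. In the uniform streams, Eq.~(\ref{bog}) has the solutions
\[
W_\pm=e^{\eps\hat k_\pm|y|}\left(J\psi_\pm+\frac{2\eps\zeta_\pm}{4-\eps^2(1+\hat k_\pm^2)}\,\psi_\pm\right),
\qquad (1+\hat k_\pm^2)\left[1-\tfrac14\eps^2(1+\hat k_\pm^2)\right]=\zeta_\pm^2 .
\]
We take the root, analytic in $(\eps^2,z)$, for which
\[
\hat k_\pm=k_\pm+O(\eps^2),\qquad k_\pm=\sqrt{\zeta_\pm^2-1}.
\]
The square root is cut along $[-1,1]$ and behaves as $\zeta_\pm$ at infinity.

For small $q>0$, the tails $W_\pm$ decay whenever $\mathrm{Im}\,z>0$. Near a point of the upper
half-plane this follows from $\mathrm{Im}\,k_\pm>0$. Near a real point, $\hat k_\pm$ is real for real
$z$, with derivative $\zeta_\pm/k_\pm+O(q^2)>0$. Hence $\mathrm{Im}\,\hat k_\pm$ has the sign of
$\mathrm{Im}\,z$.

Let $\chi_\pm(y)$ be smooth cutoffs, equal to one for $\pm y>1$ and to zero for $\pm y<0$, and set
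\begin{equation}\label{ansatz}
\Phi=b_+\chi_+W_++b_-\chi_-W_-+\Phi_c,\qquad\Phi_c\in H^2_\delta .
\end{equation}
For small $\delta$ and $|\eps|\ll\delta$, the map $(b_+,b_-,\Phi_c)\mapsto B\Phi\in L^2_\delta$ is
analytic in $(\eps,z)$. At $\eps=0$ its kernel is $\mathcal N$. Its range is then the annihilator of
$\mathcal N$, because $\chi_\pm J\psi_\pm\in\mathcal N+H^2_\delta$.

Fix a complement of this kernel and a three-dimensional complement $\mathcal Z$ of this range. By the
implicit function theorem, each $e\in\mathcal N$ extends uniquely to an analytic family of the form
(\ref{ansatz}) with kernel component $e$ and with $B\Phi\in\mathcal Z$. We write its Taylor series as
$\Phi=e+\eps\Phi_1+\eps^2\Phi_2+\cdots$. This family solves $B\Phi=0$ exactly when
\begin{equation}
\mathcal M(e',e)\equiv\frac2\eps\pr{e'}{B\Phi}=\mathcal M_0(e',e)+\eps\mathcal M_1(e',e)+O(\eps^2)
\end{equation}
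vanishes for all $e'\in\mathcal N$. The problem is thus reduced, without approximation, to an analytic
$3\times3$ matrix.

If $b_\pm=p_\pm+\eps r_\pm+O(\eps^2)$, the far-field components of $\Phi_1$ and $\Phi_2$ along
$J\psi_\pm$ are
\begin{equation}\label{beta}
\beta_1=r_\pm+p_\pm k_\pm|y|,\qquad
\beta_2=\mathrm{const}+r_\pm k_\pm|y|+\tfrac12p_\pm k_\pm^2y^2 .
\end{equation}
Now $\mathcal M_0=2\pr{e'}{H\Phi_1-De}$, and Green's identity gives
$2\pr{e'}{H\Phi_1}=-\sum_\pm k_\pm p'_\pm p_\pm$. The relations
\[
\partial_y\av{J\psi\cdot\psi_x}=-2\av{\psi_y\cdot J\psi_x},\qquad
\partial_y\av{|\psi_x|^2}=-2\av{\psi_y\cdot\psi_{xx}}
\]
show that the remaining integrands are total derivatives. We find
\[
\pr{J\psi}{D\psi_x}=0,\qquad\pr{\psi_y}{DJ\psi}=-v,\qquad\pr{\psi_y}{D\psi_x}=zv .
\]
Using the antisymmetry of $D$, we arrive at
\begin{equation}\label{M0}
\mathcal M_0(e',e)=-\sum_\pm k_\pm p'_\pm p_\pm-h'(\zeta_+p_+-\zeta_-p_-)+h(\zeta_+p'_+-\zeta_-p'_-).
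\end{equation}

The $2\times2$ block in $p_\pm$ is invertible. From now on we choose
\begin{equation}\label{choice}
h=1,\qquad h'=-1,\qquad p_\pm=p'_\pm=\pm\zeta_\pm/k_\pm ,
\end{equation}
so that $e$ and $e'$ decouple from this block at $\eps=0$. Eliminating the block then changes
$\mathcal M(e',e)$ only by $O(\eps^2)$. A solution therefore exists wherever the analytic function
\begin{equation}\label{disp}
F(z)+\eps\mathcal M_1(e',e)+O(\eps^2),\qquad F(z)=\frac{\zeta_+^2}{k_+}+\frac{\zeta_-^2}{k_-},
\end{equation}
vanishes. The equation $F=0$ is the classical dispersion relation \cite{Landau,Miles}. The structure of
the vortex cores has dropped out of it.

Let $z_0^2=v^2-d=d(d-2)/4$, with $z_0$ on the positive imaginary axis for $d<2$ and $z_0\ge0$
otherwise. At $z_0$ we have $\zeta_+\zeta_-=-d$ and $\zeta_+^2+\zeta_-^2=d^2$, so
$\zeta_+^{-2}+\zeta_-^{-2}=1$. It follows that $\zeta_\pm\notin[-1,1]$ and that
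\begin{equation}\label{kroot}
k_+=\zeta_+/\zeta_-,\qquad k_-=-\zeta_-/\zeta_+ .
\end{equation}
The signs are fixed by $\mathrm{Im}\,k_\pm>0$ for $d<2$, and by $k_+<0<k_-$ for $d\ge2$. Hence
$F(z_0)=0$, and
\begin{equation}\label{Fp}
F'(z_0)=\sum_\pm\frac{\zeta_\pm(\zeta_\pm^2-2)}{k_\pm^3}
=-\frac{4vz_0}{d^2}\left(\zeta_+^3+\zeta_-^3\right)=-2v(d+1)(d-2).
\end{equation}
At $v=\sqrt2$ the root $z_0=0$ is triple, and Taylor expansion gives $F=-6\sqrt2z^3+O(z^5)$.

\emph{The effective tension.} For $v\ge\sqrt2$ the root $z_0$ is real, and stability is decided by
$\mathcal M_1(e',e)$. We now show that this equals $T$ at $z=z_0$, for every $v$. By
Eqs.~(\ref{choice}) and (\ref{kroot}), $p_\pm=z_0\pm v$. Thus
\[
e=e_0+\psi_y,\qquad e'=e_0-\psi_y,\qquad e_0=\psi_x+z_0J\psi,\qquad De_0=f-d\psi .
\]
The vectors $e$ and $e'$ are right and left null vectors of $\mathcal M_0$. Since $H\Phi_1-De$ lies
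in $\mathcal Z$ and is annihilated by $\mathcal N$, we have $H\Phi_1=De$.

This equation can be solved using $H\psi=2|\psi|^2\psi$ and $H(y\tilde e)=-\tilde e_y$ for
$\tilde e\in\mathcal N$. Up to an element of $\mathcal N$,
\begin{equation}\label{Phi1}
\Phi_1=N-yD\psi,\qquad N=-\tfrac12d\psi+H^{-1}S,\qquad S=f+d(|\psi|^2-1)\psi .
\end{equation}
Here $S$ decays exponentially and lies in the sector of $\psi$, and $HN=f-d\psi$.

We evaluate $\mathcal M_1=2\pr{e'}{H\Phi_2-D\Phi_1-e/2}$ by integrating over $|y|<Y$. The total
converges as $Y\to\infty$, while each term is linear in $Y$ up to an exponentially small error. We may
therefore keep only the constant part of each term, which we denote by fp. Green's identity and
Eq.~(\ref{beta}) give
\[
\mathcal M_1=-\sum_\pm k_\pm p_\pm r_\pm+2\,\fp\pr{De'}{\Phi_1}-\fp\pr{e'}{e} .
\]
Adding $\tilde e\in\mathcal N$ to $\Phi_1$ changes this by $\mathcal M_0(e',\tilde e)=0$. We may thus
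use Eq.~(\ref{Phi1}), for which $r_\pm=0$. Under reflection in $x$, the functions $N$ and $HN$ are
even, while $D\psi$ and $D\psi_y$ are odd. The cross terms vanish, leaving
\begin{equation}\label{M1}
\mathcal M_1=2\,\fp\pr{HN}{N}+2\pr{D\psi_y}{yD\psi}-\fp\pr{e_0}{e_0}+\Sigma .
\end{equation}

We integrate the second term by parts in $y$. Since the current $\av{J\psi\cdot\psi_x}$ is odd in $y$,
and $v^2+z_0^2=d^2/2$, we obtain
\[
-2\pr{D\psi_y}{yD\psi}=\fp\pr{D\psi}{D\psi}=\fp\pr{e_0}{e_0}=K+\tfrac12d^2I .
\]
Also $\fp\pr{H\psi}{\psi}=2P+4I$ and $\pr{\psi}{S}=-K+d(P+I)$, so that
\[
\fp\pr{HN}{N}=dK-\tfrac12d^2P+\pr{S}{H^{-1}S}.
\]
Substituting in Eq.~(\ref{M1}) and using Eqs.~(\ref{virial}) and (\ref{I}), we find
\begin{equation}\label{M1b}
\mathcal M_1=2\pr{S}{H^{-1}S}+(d^2+2d-1)K+\left(1+\tfrac12d^2\right)P .
\end{equation}

By Eq.~(\ref{stat}), $S=(1+d/2)f+(d/2)\psi_{yy}$. Since $H^{-1}\psi_{yy}=-y\psi_y$, integration by
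parts gives
\[
\pr{\psi_{yy}}{H^{-1}\psi_{yy}}=\tfrac12\Sigma,\qquad\pr{f}{H^{-1}\psi_{yy}}=-\tfrac12K .
\]
With these values and $P=\Sigma-K$, Eq.~(\ref{M1b}) becomes $\mathcal M_1=T$, as defined in
Eq.~(\ref{T}). The Cauchy-Schwarz inequality for the positive operator $H^{-1}$ gives
$R\ge K^2/(2\Sigma)$. Hence
\begin{equation}\label{Tpos}
T\ge\tfrac34d^2\Sigma+\frac{(\Sigma-K)^2}{\Sigma}\ge\tfrac34d^2\Sigma>0 .
\end{equation}

\emph{Growth rates.} Near $z_0$, the dispersion relation (\ref{disp}) now reads
\[
F(z)+iqT+O(q|z-z_0|+q^2)=0 .
\]
For $v\ne\sqrt2$, the implicit function theorem and Eq.~(\ref{Fp}) give the root
\[
z=z_0+\frac{iqT}{2v(d+1)(d-2)}+O(q^2).
\]
For $v=\sqrt2$, the same theorem in the variable $z/q^{1/3}$ gives
\[
z=e^{i\pi/6}\left(\frac{qT}{6\sqrt2}\right)^{1/3}+O(q^{2/3}).
\]
In every case $\mathrm{Im}\,z>0$ for small $q>0$. The tails $W_\pm$ then decay, so that
Eq.~(\ref{ansatz}) is a localised growing mode. This proves Eq.~(\ref{main}).

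For the explicit supersonic bound we need a lower bound on $\Sigma$. The mean density
$\rho=\av{|\psi|^2}$ satisfies $\rho''\ge4\rho(\rho-1)$ by Eq.~(\ref{stat}), so $\rho\le1$. Expand
$u=\sum u_j\cos jvx$ and $w=\sum w_j\sin jvx$ over odd $j\ge1$. Put $s_1^2=u_1^2+w_1^2$ and
$s_3^2=\sum_{j\ge3}(u_j^2+w_j^2)$. Then $s_1^2+s_3^2\le2$, and $\mathcal K\ge4v^2s_3^2\ge8s_3^2$ when
$v\ge\sqrt2$. By the Cauchy-Schwarz inequality,
\begin{align*}
\sqrt{3\mathcal P}&\ge\av{(|\psi|^2-1)(2\cos2vx-1)}
=1-w_1^2+\sum_{j\ge1}(u_ju_{j+2}+w_jw_{j+2})-\tfrac12s_3^2\\
&\ge1-w_1^2-s_3\left(s_1+\tfrac32s_3\right)\ge1-w_1^2-\sqrt{13/2}\,s_3\ge1-w_1^2-\sqrt{\mathcal K}.
\end{align*}
Thus $1-w_1^2\le2\sqrt{\mathcal K+\mathcal P}$. Since $\av{|\psi_y|^2}\ge(w_1')^2/2$, and $w_1$ runs
from $-1$ to $1$, Eq.~(\ref{virial}) yields
\[
\Sigma=\int\sqrt{\av{|\psi_y|^2}}\sqrt{\mathcal K+\mathcal P}\,dy
\ge\frac1{2\sqrt2}\int_{-1}^1(1-w_1^2)\,dw_1=\frac{\sqrt2}{3}.
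\]
By Eq.~(\ref{Tpos}) and $(d+1)(d-2)<d^2$, the supersonic coefficient of $q^2$ in Eq.~(\ref{main})
exceeds $3\Sigma/(8v)\ge\sqrt2/(8v)>1/(6v)$. This gives the stated bound, after reducing $q_0$ if
necessary.

We can compare Eq.~(\ref{main}) with earlier results. The first comparison is a formal check and is
not part of the proof. Differentiating the sheet with respect to $v$ gives $K=v\,\partial_v\Sigma$ and
$2R=2K-v\,\partial_vK$, so that $T$ is fixed by the static energy $\Sigma(v)$. For well separated
vortices $\Sigma\simeq v\ln(\mathrm{const}/v)$, whence $T\simeq2v$. Equation~(\ref{main}) then becomes
$\sigma\simeq vq-q^2/2$, which reproduces both terms of the point-vortex rate \cite{Lamb,Caldara}.

For $v>\sqrt2$ the transverse wavenumbers $qk_\pm$ are real at leading order, so the mode grows while
it emits sound into both streams. This is the character of the radiative instability seen numerically
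in Ref.~\cite{GC}. Equation~(\ref{main}) shows that such growth continues to arbitrarily high speeds.

\emph{Hard-walled channels.} Finally we turn to the geometry of Ref.~\cite{BP}, a periodic channel of
length $2\mathcal Wa$ with $\Psi=0$ at $y=\pm L/2$. We define its sheet $\psi^L$ as any minimiser of
$E$ with these walls, the symmetries (\ref{sym}), and $u,w\ge0$ on $\Omega$. It is stationary, and
$|\psi^L|^2\le\mu$. Its translates in $y$ therefore have locally convergent subsequences as
$L\to\infty$.

These local limits can be identified from the energy. The trial function $\psi\tanh(L/2-|y|)$ gives
$E[\psi^L]\le\Sigma+4/3+o(1)$. The limit at the centre costs at least $\Sigma$. The limit at each wall
costs at least $\int_0^1(1-s^2)\,ds=2/3$, with equality only for the stream $\psi_\pm$ multiplied by
the tanh of the distance to the wall. All these bounds must be attained, and no energy is left
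elsewhere. Every local limit is thus the sheet $\psi$, a uniform stream, or a stream along a wall.

Fix the allowed wavenumber $q=v/\mathcal W<q_0$. When $\mathrm{Im}\,z>0$ there are no purely imaginary
exponents, because the Bogoliubov frequencies of a uniform stream are real. Bounded solutions of
$B\Phi=0$ on any of the three backgrounds therefore decay exponentially.

The last two backgrounds have no such solutions. A Galilean boost brings them to rest and shifts the
frequency of each Fourier component by a real amount. At rest the background is a positive solution of
$\mathcal L\psi=0$, so $H\ge\mathcal L\ge0$. A growing mode has zero conserved energy
$\pr{\phi^*}{H\phi}$. It would then satisfy $H\phi=0$, and so could not grow.

For the sheet $\psi$, the operator $B$ is Fredholm for $\mathrm{Im}\,z>0$ and invertible for large
$\mathrm{Im}\,z$. By the analytic Fredholm theorem, our unstable eigenvalue $z_*$ is isolated. Let
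$\Gamma$ be a small circle around $z_*$ that lies in the upper half-plane and meets no eigenvalue. For
large $L$, the inverse of the channel operator $B^L(z)$ is bounded in the supremum norm, uniformly in
$L$ and in $z\in\Gamma$. Otherwise there would be functions of unit supremum norm with
$B^L\Phi^L\to0$. Centring them at their maxima and passing to a local limit would give a nonzero
bounded solution, with $z\in\Gamma$, on one of the three backgrounds, which is impossible.

If $B^L$ had no eigenvalue inside $\Gamma$, the maximum modulus principle would extend this bound to
$z_*$. But the decaying mode of $\psi$, cut off before the walls, satisfies $B^L(z_*)\Phi\to0$. The
channel therefore has an eigenvalue that tends to $z_*$ as $L\to\infty$, and it is linearly unstable
for $L>L_0(v,\mathcal W)$.

To pass to the nonlinear dynamics, we expand in powers of a growing mode, as in Lyapunov's first method
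and in Ref.~\cite{Grenier}. The perturbation $\phi=\Psi-\psi^L$ obeys
$\phi_t=\mathcal G\phi+\mathcal Q(\phi)$, where $\mathcal G=-JH$ and $\mathcal Q$ consists of quadratic
and cubic terms. On the finite channel the space $H^2\cap H^1_0$ is an algebra. On this space
$\mathcal G$ is a bounded perturbation of the free Schr\"odinger generator, so it generates a group and
has compact resolvent.

Choose an eigenvalue $\lambda$ whose real part exceeds half the supremum of the real parts of the
spectrum. Let $\phi_{10}$ be an eigenfunction, put $\phi_{01}=\phi_{10}^*$, and seek
\[
\phi=\sum_{j+k\ge1}e^{(j\lambda+k\lambda^*)t}\phi_{jk},\qquad j,k\ge0 .
\]
For $j+k\ge2$, the coefficient $\phi_{jk}$ is obtained by applying
$(j\lambda+k\lambda^*-\mathcal G)^{-1}$ to products of earlier coefficients. These inverses exist by
the choice of $\lambda$. They are uniformly bounded, since the Hille-Yosida estimate covers all but
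finitely many of them. The series is therefore majorised by the solution of
\[
X=2\|\phi_{10}\|\tau+C(X^2+X^3),\qquad\tau=e^{t\,\mathrm{Re}\lambda},
\]
that vanishes at $\tau=0$. This solution is analytic there, so the series converges for all
sufficiently negative $t$.

We have thus constructed an exact nonstationary solution of Eq.~(\ref{gpe}) that tends to $\psi^L$ in
$H^2$ as $t\to-\infty$. The streamwise translates and phase rotations of $\psi^L$ form a compact set of
stationary states. At a fixed time, our solution lies at a positive $L^2$ distance from this set.
Starting it at ever earlier times gives arbitrarily small disturbances that reach this fixed distance.
This completes the proof.

\section*{Conclusions}

We have shown that the quantum vortex sheet of the two-dimensional GPE exists and is unstable at every
Mach number. Its long waves obey the classical compressible dispersion relation, corrected by a
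positive effective tension. Below $v=\sqrt2c$ this tension slows the KH instability. Above that speed
it makes the sheet grow by radiating sound, at a rate that exceeds $\hbar q^2c/(6mv)$ for long waves.
In sufficiently long and wide channels, the instability also holds for the full nonlinear equation.

The thresholds $q_0$ and $L_0$ are not explicit, so the result does not decide the stability of a given
short or narrow channel. Nor does it identify the fastest mode, or describe the later clustering and
effective viscosity studied in Ref.~\cite{BP}. The exponents $1$, $4/3$ and $2$ could be tested with
the Bloch-wave method of Ref.~\cite{GC}, in systems wide enough to contain the acoustic tails.

\begin{thebibliography}{99}
\bibitem{Landau} L. D. Landau, Dokl. Akad. Nauk SSSR \textbf{44}, 139 (1944).
\bibitem{Miles} J. W. Miles, J. Fluid Mech. \textbf{4}, 538 (1958).
\bibitem{Blumen} W. Blumen, P. G. Drazin and D. F. Billings, J. Fluid Mech. \textbf{71}, 305 (1975).
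\bibitem{Wang} C. Wang, Y. Wang, W. Wu and Z. Zhang, arXiv:2608.15730.
\bibitem{BP} A. W. Baggaley and N. G. Parker, Phys. Rev. A \textbf{97}, 053608 (2018).
\bibitem{LENS} D. Hern\'andez-Rajkov \emph{et al.}, Nat. Phys. \textbf{20}, 939 (2024);
arXiv:2303.12631.
\bibitem{Sliwinski} M. \'Sliwi\'nski, K. Xhani and G. Wlaz{\l}owski, arXiv:2609.01831.
\bibitem{Lamb} H. Lamb, \emph{Hydrodynamics}, 6th ed. (Cambridge University Press, 1932), \S156.
\bibitem{Caldara} M. Caldara, A. Richaud, M. Capone and P. Massignan, SciPost Phys. \textbf{17}, 076
(2024); arXiv:2403.11987.
\bibitem{GC} L. Giacomelli and I. Carusotto, SciPost Phys. \textbf{14}, 025 (2023).
\bibitem{LM} R. B. Lockhart and R. C. McOwen, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{12},
409 (1985).
\bibitem{BLR} H. Berestycki and T. Lachand-Robert, Math. Nachr. \textbf{266}, 3 (2004).
\bibitem{Alama} S. Alama, L. Bronsard, A. Contreras and D. E. Pelinovsky, Arch. Ration. Mech. Anal.
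\textbf{215}, 579 (2015).
\bibitem{AN} A. Aftalion and L. Nguyen, arXiv:2512.01506.
\bibitem{LS} D. J. B. Lloyd and A. Scheel, SIAM J. Appl. Dyn. Syst. \textbf{16}, 252 (2017);
arXiv:1604.08766.
\bibitem{Grenier} E. Grenier, Comm. Pure Appl. Math. \textbf{53}, 1067 (2000).
\end{thebibliography}

\end{document}
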